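\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{ass}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\rmA}{\mathrm{A}}
\newcommand{\rmV}{\mathrm{V}}
\newcommand{\Tb}{\overline{\mathrm{T}}}
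\newcommand{\Lb}{\overline{L}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\val}{v_{\varpi}}
\newcommand{\CR}{(\mathrm{CR}^{\star})}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\leng}{leng}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ad}{\mathrm{ad}^{0}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\title[Indivisibility of Heegner cycles]{A short proof of the indivisibility of Heegner cycles in Selmer rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Haining Wang on ordinary newforms of even weight: if the residual Selmer group over an imaginary quadratic field has dimension one, then the class of the Heegner cycle generates it. The proof uses neither Ihara's lemma for Shimura curves nor semistable reduction, and it quotes no multiplicity one theorem and no comparison with quaternionic periods. The level raising prime is chosen by Chebotarev's theorem with the help of an auxiliary CM point. Multiplicity one and the indivisibility of the theta element then come out of a single application of the numerical criterion of Wiles and Lenstra.
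\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bertolini and Darmon \cite{BD} showed that the reduction of a Heegner point at a suitable inert prime $p$ is governed by the central $L$-value of a congruent modular form of level divisible by $p$. Wei Zhang \cite{Zhang} combined this congruence with the work of Skinner and Urban \cite{SU} to prove, in weight two, that a residual Selmer group of dimension one is generated by the Heegner point. This is the first step of his inductive proof of Kolyvagin's conjecture.

Wang \cite{Wang} extended the rank one theorem to the Heegner cycles of Nekov\'a\v{r}, Besser and Iovita--Spie{\ss}. The geometric half of his proof is an arithmetic level raising theorem at every admissible prime. It rests on Ihara's lemma for Shimura curves \cite{DT}, the weight spectral sequence of a semistable Kuga--Sato variety, and a comparison of two boundary maps through nearby cycles. The automorphic half uses the level raising theorem of Diamond and Taylor, a freeness theorem for quaternionic modular forms and a divisibility in the anticyclotomic main conjecture due to Chida and Hsieh \cite{CH1,CH2}, and the period comparison of Kim and Ota \cite{KO}.

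In this article we prove the theorem without quoting any of the results in the last paragraph. Besides classical material, we use three special value formulas, stated in \S\ref{sec:values}: Waldspurger's formula, the rank zero formula of Kato and Skinner--Urban, and the adjoint formula of Diamond--Flach--Guo. None of them concerns Heegner cycles. All three already enter the proof in \cite{Wang}, the last one through \cite{KO}.

\subsection{Main results}
Let $f$ be a newform of even weight $k\geq2$ on $\Gamma_0(N)$, and let $K$ be an imaginary quadratic field of discriminant $-D_K$ prime to $N$. Write $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and those dividing $N^-$ are inert. We assume that
\begin{equation}\tag{Heeg}
N^-\text{ is a product of an even number of distinct primes.}
\end{equation}
The case $N^-=1$ is allowed. Fix a prime $l\nmid ND_K$ and a place $\lambda\mid l$ of the Hecke field. Let $E$ be the completion at $\lambda$, with ring of integers $\calO$, uniformizer $\varpi$ and residue field $\FF$. Let $\rmT_f$ be a lattice in the self-dual twist of the Galois representation of $f$, so that its determinant is the cyclotomic character $\chi$. We write $\rb$ for the representation on $\Tb=\rmT_f/\varpi\rmT_f$, which is $\rmT_{f,1}$ in \cite{Wang}. The following is Wang's hypothesis, and it is in force throughout.

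\begin{ass}[$\mathrm{CR}^{\star}$]\leavevmode
\begin{enumerate}
\item We have $l>k+1$, and $\FF_l^\times$ contains more than five $(k-1)$-th powers.
\item Over $\QQ(\sqrt{l^*})$, where $l^*=(-1)^{(l-1)/2}l$, the representation $\rb$ is absolutely irreducible.
\item It is ramified at each $q\mid N^-$ with $q\equiv\pm1\bmod l$.
\item It is ramified at each $q\parallel N^+$ with $q\equiv1\bmod l$.
\item Its conductor $N_{\rb}$ is coprime to $N/N_{\rb}$.
\item It is ramified at some $q\parallel N$.
\end{enumerate}
\end{ass}

The Abel--Jacobi image of the Heegner cycle of conductor one, corestricted to $K$ and reduced modulo $\varpi$, is a class $\kappa_1\in\rmH^1(K,\Tb)$. The Selmer structure $\calF(N^-)$ is defined in \eqref{eq:selmer}.

\begin{thm}\label{thm:main}
Assume $(\mathrm{Heeg})$ and $\CR$, and let $f$ be ordinary at $\lambda$. If $\Sel_{\calF(N^-)}(K,\Tb)$ has dimension one over $\FF$, then $\kappa_1$ is a non-zero element of it.
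\end{thm}

One point in the statement needs care. At $l$ we use the Bloch--Kato condition, and at $N^+$ the condition induced by the unramified classes of the divisible module. These agree with the conditions printed in \cite{Wang} except in two situations: when $\varpi$ divides a Tamagawa number at $N^+$, and when $k=2$ and $a_l(f)^2\equiv1\bmod\varpi$. In each of these situations the printed conditions make the statement false, as Remark \ref{rem:conditions} shows by examples. Theorem \ref{thm:main} excludes neither situation.

Call a prime $p\nmid Nl$ \emph{admissible} if it is inert in $K$, if $p\not\equiv\pm1\bmod l$, and if Frobenius at $p$ has eigenvalues $\epsilon_p$ and $\epsilon_pp$ on $\Tb$ for a sign $\epsilon_p$. For such $p$, the Abel--Jacobi map on the supersingular locus is a mod $\varpi$ modular form $\phi_p$ on the definite quaternion algebra of discriminant $pN^-$. It lies in the space $S(\FF)[\frakm]$ of forms with the Hecke eigenvalues of $f$. Almost by definition, $\loc_p\kappa_1$ is its theta element $\Theta(\phi_p)$. So we need to know that $\phi_p\neq0$, and that $\Theta$ kills no non-zero eigenform.

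\begin{thm}\label{thm:raising}
Let $c\in\rmH^1(K,\Tb)$ be a non-zero eigenvector of $\Gal(K/\QQ)$. There are infinitely many admissible primes $p$ such that $\loc_pc\neq0$ and $\phi_p\neq0$.
\end{thm}

\begin{thm}\label{thm:theta}
Let $f$ be ordinary at $\lambda$, with Tamagawa numbers prime to $\varpi$ at the primes dividing $N^+$. Let $p$ be admissible with $\Sel_{\calF(pN^-)}(K,\Tb)=0$. Then $\Theta(\phi)\neq0$ for every non-zero $\phi\in S(\FF)[\frakm]$.
\end{thm}

Ihara's lemma gives $\phi_p\neq0$ for all admissible $p$, but we are free to choose $p$. Lang's theorem provides an ordinary point over a finite field with non-zero Kummer class, and its canonical lift is a CM point with non-zero Kummer class. We choose $p$ so that this point becomes supersingular and its class survives. This proves Theorem \ref{thm:raising}. For Theorem \ref{thm:theta}, the three special value formulas bound a normalized square of the theta element in terms of the cotangent space of the Hecke algebra. Integrality forces equality in the numerical criterion, and it follows that $\Theta$ generates the Hecke module.

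The overall plan, to lower the Selmer rank by raising the level, is that of \cite{Zhang} and \cite{Wang}. The rank lowering argument and the Chebotarev computation are standard, see \cite[Theorem 3.2]{BD} and \cite{How}. It is also standard to trivialize a mod $l$ local system by adding level at $l$. Cornut \cite{Cornut} deduces the non-triviality of CM points from Ihara's theorem on supersingular points, and Theorem \ref{thm:raising} goes in the opposite direction. That the numerical criterion yields freeness is an idea of Diamond \cite{Diamond}, and Tamagawa numbers appear as local terms of adjoint Selmer groups in \cite{KO} and \cite{BKM}. We have not seen elsewhere the use of an auxiliary CM point in place of Ihara's lemma, or of the rank zero formula as the input to the numerical criterion. Wang's theorem is the base case for Kolyvagin's conjecture in higher weight in \cite{LPV}, and Da Ronche \cite{DaRonche} has carried his method over to non-ordinary primes. Our proof uses ordinarity only in Theorem \ref{thm:rankzero}. It does not give Wang's level raising isomorphism at every admissible prime, nor his reciprocity laws modulo $\varpi^n$.

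\subsection{Notations and conventions}
We fix an embedding of $\overline{\QQ}$ into $\overline{E}$ and enlarge $E$ whenever convenient. The valuation $\val$ is normalized by $\val(\varpi)=1$, and $x\doteq y$ means that $x$ is a unit multiple of $y$. A hat denotes finite ad\`eles or profinite completion, and a superscript $(p)$ omits the component at $p$. Hecke operators are normalized ad\`elically, so $T_q$ and $U_q$ act on $f$ by $q^{1-k/2}a_q(f)$.

For a newform $h$ of weight $k$ and level $\Gamma_0(N_h)$, let $\rmT_h\subset\rmV_h$ be as above and put $\rmA_h=\rmV_h/\rmT_h$. If $q\parallel N_h$, then $\epsilon_q(h)=q^{1-k/2}a_q(h)$ is a sign, which we also view as an unramified character. The restriction of $\rmT_h$ to $G_{\QQ_q}$ is then a ramified extension of $\epsilon_q(h)$ by $\epsilon_q(h)\chi$. We put $\epsilon_q=\epsilon_q(f)$. For a number field $F$, the Bloch--Kato Selmer group is $\Sel(F,\rmA_h)$. At a finite place $w\nmid l$ we have $\rmH^1(F_w,\rmV_h)=0$, and the Tamagawa exponent is
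\[
t_w(h)=\leng\rmH^1_{\ur}(F_w,\rmA_h)=\leng\rmA_h^{I_w}/(\mathrm{Frob}_w-1).
\]

\section{Arithmetic level raising at well-chosen primes}

We first record what is needed about the image of $\rb$.

\begin{lemma}\label{lem:image}
If $H/\QQ$ is a solvable Galois extension, then $\rb(G_H)$ is absolutely irreducible and contains $-1$. Moreover $\rb(G_\QQ)$ contains an element with eigenvalues $1$ and $a$, where $a\neq\pm1$.
\end{lemma}

\begin{proof}
By $\CR$ we have $l\geq7$, and the image is irreducible and has an element of order $l$. By Dickson's classification, a conjugate of it lies between $\SL_2(\FF')$ and $\overline{\FF}_l^\times\GL_2(\FF')$ for a finite field $\FF'$. Since $\SL_2(\FF')$ is perfect, it lies in the image of $G_H$. Take an element whose determinant $x$ generates $\FF_l^\times$. Its square lies in $x\SL_2(\FF')$, so the image contains $x\diag(x^{-1},x)=\diag(1,x^2)$. Finally $x^2\neq\pm1$.
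\end{proof}

\subsection{Shimura curves and Kummer classes}\label{sec:kummer}
Let $L=\mathrm{Sym}^{k-2}(\calO^2)\otimes\det^{1-k/2}$ and $\Lb=L/\varpi L$. The centre of $\GL_2(\ZZ_l)$ acts trivially on $L$. Since $l>k$, there is a perfect invariant symmetric pairing $(\ ,\ )$ on $L$.

Let $B'$ be the indefinite quaternion algebra of discriminant $N^-$. Fix an embedding $K\subset B'$, an Eichler order $R'\supset\calO_K$ of level $N^+$, and an isomorphism $R'_l\cong\mathrm{M}_2(\ZZ_l)$. Let $U'\subset\widehat{R}'^\times$ consist of the elements that are scalar modulo $l$. Let $X$ and $Y$ be the Shimura curves over $\QQ$ of levels $\widehat{R}'^\times$ and $U'$. We regard $X$ as an orbifold, whose stabilizers have order prime to $l$. (In \cite{Wang} one averages over an auxiliary level structure, to the same effect.) If $N^-=1$, we add the cusps and use parabolic cohomology. The curve $Y$ has good reduction outside $Nl$. Since $U'\supset\widehat{\ZZ}^\times$, its CM points are defined over ring class fields.

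The representation $L$ defines a local system $\calL$ on $X$, and $\calL/\varpi$ becomes constant on $Y$. The lattice $\rmT_f$ is the largest torsion-free quotient of $\rmH^1(X_{\overline{\QQ}},\calL(1))$ on which the Hecke operators act as on $f$. As $f$ is new with trivial character, the transposed operators act on it by the same scalars. As $\rb$ is irreducible, localizing at the maximal ideal of $f$ kills $\rmH^0$, $\rmH^2$ and the contribution of the cusps. Let $J=\mathrm{Pic}^0(Y)$. The trace from $Y$ to $X$ gives a Galois and Hecke equivariant map
\[
\psi\colon J[l]\otimes\Lb=\rmH^1(Y_{\overline{\QQ}},\mu_l)\otimes\Lb\longrightarrow\rmH^1(X_{\overline{\QQ}},(\calL/\varpi)(1))\twoheadrightarrow\Tb .
\]

\begin{lemma}\label{lem:psi}
The map $\psi$ is non-zero.
\end{lemma}

\begin{proof}
Remove the cusps, if there are any. The cokernel of the trace on $\rmH^1_c$ is dual to the kernel of the pull-back on $\rmH^1$. Each geometric component of $Y$ is a $\mathrm{PSL}_2(\FF_l)$-cover of $X$, so this kernel is $\rmH^1(\mathrm{PSL}_2(\FF_l),\Lb)$. It injects into the cohomology of a Sylow $l$-subgroup, which is cyclic and acts on $\Lb$ with a single Jordan block. Hence the cokernel of the trace has dimension at most one, whereas $\dim\Tb=2$.
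\end{proof}

Fix a prime $q_0\nmid Nl$ whose Frobenius acts on $\Tb$ by $-1$. Then $q_0\equiv1\bmod l$, so $T_{q_0}$ preserves the geometric components of $Y$. The operator $T_{q_0}-q_0-1$ thus sends every divisor into $J$, and it acts on $\Tb$ by $-4$. Let $F$ be a field of characteristic zero, or a finite field of characteristic prime to $Nlq_0$. For an $F$-rational divisor $Z$ on $Y$ and $\bv\in\Lb$, put
\[
\delta(Z,\bv)=-\tfrac14\,\psi_*\bigl(\Kum((T_{q_0}-q_0-1)Z)\otimes\bv\bigr)\in\rmH^1(F,\Tb),
\]
where $\Kum\colon J(F)\to\rmH^1(F,J[l])$ is the Kummer map. The functoriality of that map gives the following properties.
\begin{enumerate}
\item[(K1)] The class $\delta(Z,\bv)$ is bilinear and commutes with restriction, corestriction and Galois conjugation. If $Z$ has degree zero on each geometric component, it equals $\psi_*(\Kum(Z)\otimes\bv)$.
\item[(K2)] We have $\delta(Zu,\bv)=\delta(Z,u_l\bv)$ for $u\in\widehat{R}'^\times$. Applying $T_q$ ($q\nmid Nl$) or $U_q$ ($q\mid N^+$) to $Z$ multiplies $\delta(Z,\bv)$ by the eigenvalue of $f$.
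\item[(K3)] Over a local field of residue characteristic prime to $Nlq_0$, the class $\delta(Z,\bv)$ is the inflation of the class attached to the reduction of $Z$.
\end{enumerate}

\subsection{Shimura sets and quaternionic modular forms}\label{sec:sets}
Let $p$ be admissible, and fix a place of $\overline{\QQ}$ above $p$. Let $z_K$ be the point of the upper half plane fixed by $K^\times$, and put $y_x=[z_K,x]\in Y$ for $x\in\widehat{B}'^{(p)\times}$. These CM points are defined over ring class fields of conductor prime to $p$, hence over $\QQ_{p^2}$.

Let $B$ be the definite quaternion algebra of discriminant $pN^-$. We use the classical description of the supersingular locus, see \cite[Lemma 9]{DT} and \cite[\S3]{Zhang}. Identifying $B$ with the endomorphism algebra of the reduction of $y_1$ gives an embedding $K\subset B$ and an isomorphism $\widehat{B}^{(p)}\cong\widehat{B}'^{(p)}$ which is the identity on $K$. Then sending $x$ to the reduction of $y_x$ induces a bijection
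\begin{equation}\label{eq:ss}
B^\times\backslash\widehat{B}^\times/U'^{(p)}\calO_{B_p}^\times\xrightarrow{\ \sim\ }Y^{\mathrm{ss}}(\overline{\FF}_p).
\end{equation}

Let $R\subset B$ be the Eichler order that is maximal at $p$ and equals $R'$ elsewhere. For an $\calO$-algebra $A$, let $S(A)$ be the module of functions
\[
\varphi\colon B^\times\backslash\widehat{B}^\times\to L\otimes A,\qquad\varphi(xu)=u_l^{-1}\varphi(x)\quad(u\in\widehat{R}^\times).
\]
The groups $\Gamma_x=(B^\times\cap x\widehat{R}^\times x^{-1})/\{\pm1\}$ have order prime to $l$. Hence $S(\FF)=S(\calO)/\varpi$, and
\[
\langle\varphi,\varphi'\rangle=\sum_{x\in B^\times\backslash\widehat{B}^\times/\widehat{R}^\times}|\Gamma_x|^{-1}(\varphi(x),\varphi'(x))
\]
is a perfect pairing on $S(\calO)$. Let $\frakm$ be the maximal ideal attached to $f$ in the polynomial ring over $\calO$ on the $T_q$ with $q\nmid pNl$ and the $U_q$ with $q\mid N^+$.

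Since $p$ is admissible, $\rmH^1_{\ur}(\QQ_{p^2},\Tb)$ is a line, which we identify with $\FF$. Define $\phi_p$ by
\begin{equation}\label{eq:phi}
(\phi_p(x),\bv)=\delta(y_x,\bv)\in\rmH^1_{\ur}(\QQ_{p^2},\Tb)=\FF\qquad(x\in\widehat{B}^{(p)\times},\ \bv\in\Lb).
\end{equation}
By (K3), the right side depends only on the reduction of $y_x$, so $\phi_p$ is a function on the set \eqref{eq:ss}. By (K2), it lies in $S(\FF)[\frakm]$.

\subsection{An auxiliary CM point}
Let $\QQ(\rb)$ be the field cut out by $\rb$, and put $F_0=K\QQ(\rb)$.

\begin{lemma}\label{lem:aux}
There are an imaginary quadratic field $K'\not\subset F_0$, a subfield $H'\supset K'$ of a ring class field of $K'$, a point $y'\in Y(H')$ with CM by $K'$, and a vector $\bv'\in\Lb$ such that the class $c'=\delta(y',\bv')\in\rmH^1(H',\Tb)$ is not fixed by $G_{K'F_0}$.
\end{lemma}

\begin{proof}
Choose a prime $r\nmid Nlq_0D_K$ whose Frobenius in $F_0$ is a complex conjugation, and embed $\overline{\QQ}$ in $\overline{\QQ}_r$. Let $\kk/\FF_r$ be a finite extension, of degree divisible by $2l$, over which $J[l]$ and the geometric components of $Y$ are rational. By Lang's theorem, $\Kum$ maps $J(\kk)$ onto $\Hom(G_\kk,J[l])$. By Lemma \ref{lem:psi} there are then a $\kk$-rational divisor $Z$, of degree zero on each component, and a vector $\bv'$ such that $\delta(Z,\bv')\neq0$. Move $Z$ in its linear equivalence class so that it avoids the cusps and the supersingular points. It is now an integral combination of traces of ordinary points. By (K1), one of these points $\bar y\in Y(\kk')$, where $\kk'\supset\kk$, has $\delta(\bar y,\bv')\neq0$ in $\rmH^1(\kk',\Tb)$.

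Let $F'/\QQ_r$ be the unramified extension with residue field $\kk'$. The Serre--Tate canonical lift is functorial, so it respects the quaternionic action and the level structure, and it commutes with Frobenius. It therefore lifts $\bar y$ to a point $y'\in Y(F')$ with CM by an imaginary quadratic field $K'$ in which $r$ splits. Since $r$ is inert in every imaginary quadratic subfield of $F_0$, we have $K'\not\subset F_0$. Put $H'=K'(y')\subset F'$. By (K3), the restriction of $c'$ to $F'$ is unramified and non-zero.

Suppose that $G_{K'F_0}$ fixes $c'$. Since $\Tb^{G_{H'}}=0$, the class $c'$ descends to $H'\cap K'F_0$. This field lies in $\QQ_{r^2}$, whose Galois group acts trivially on $\Tb$. So $c'|_{F'}$ extends to a homomorphism $G_{\QQ_{r^2}}\to\Tb$, which is unramified because $c'|_{F'}$ is. As $l$ divides $[F':\QQ_{r^2}]$, this gives $c'|_{F'}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:raising}]
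Let $\epsilon$ be the eigenvalue of $c$, and take $K',H',y',c'$ from Lemma \ref{lem:aux}. We have $K\not\subset\QQ(\rb)$, because $K$ ramifies at a prime not dividing $Nl$. We also have $K'\not\subset F_0$. By Lemma \ref{lem:image}, some $\sigma\in G_\QQ$ is non-trivial on both $K$ and $K'$ and has eigenvalues $\epsilon$ and $\epsilon a$ on $\Tb$, with $a\neq\pm1$. These properties persist if $\sigma$ is multiplied on the left by an element of $G_{K'F_0}$. Since that group does not fix $c'$, we may assume that $\sigma c'\neq-\epsilon c'$.

Put $H=KH'$ and $F=H\QQ(\rb)$. Then $\sigma^2\in G_H$. Restriction from $K$ or $H'$ to $H$ is injective on $\rmH^1(\cdot,\Tb)$, since $\Tb^{G_H}=0$. Restriction from $H$ to $F$ is injective, since $\Gal(F/H)$ contains the scalar $-1$. Let $b$ be a cocycle on $G_H$ representing $c$ or $c'$. In both cases $b+\epsilon\sigma b$ restricts to a non-zero homomorphism $G_F\to\Tb$. Its image spans a $G_H$-stable subspace, which must be $\Tb$.

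Let $e\colon\Tb\to\FF$ be a non-zero linear form with $e\circ\sigma=\epsilon e$. Its kernel is $(\sigma^2-1)\Tb$. For $s\in G_F$, the identity $(s\sigma)^2=s\cdot\sigma s\sigma^{-1}\cdot\sigma^2$ gives
\[
e\bigl(b((s\sigma)^2)\bigr)=e\bigl((b+\epsilon\sigma b)(s)\bigr)+e\bigl(b(\sigma^2)\bigr).
\]
So the set of $s$ for which the left side vanishes is empty or a coset of a subgroup of index at least $l$. Two such sets cannot cover $G_F$. Choose $s$ outside both of them.

By Chebotarev's theorem, infinitely many primes $p$ have a place above them with Frobenius $s\sigma$ in a finite Galois extension of $\QQ$ that contains $F$ and splits both cocycles. Such a prime, if large, is admissible, and both $c$ and $c'$ are non-zero in $\rmH^1_{\ur}(\QQ_{p^2},\Tb)$. It is inert in $K'$, so $y'$ has supersingular reduction. By \eqref{eq:ss}, this is also the reduction of some $y_x$. By (K3), the value $(\phi_p(x),\bv')$ is the localization of $c'$, which is non-zero.
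\end{proof}

\section{Heegner cycles and special values}

\subsection{Heegner cycles and the theta element}
We recall the construction of \cite{Nek1,Besser,IS}. The Heegner point of conductor one is the image $P\in X$ of $[z_K,1]$, for a suitable choice of $R'$. The abelian surface above $P$ carries a divisor made from the graph of $\sqrt{-D_K}$. The Heegner cycle is the $(k/2-1)$-th power of this divisor, projected to the motive of $\calL$ in the Kuga--Sato variety. Its Abel--Jacobi image is defined over the Hilbert class field, and $\kappa_1$ is the reduction of its corestriction to $K$.

The cycle lies in the fibre above $P$. Its cohomology class is therefore the Gysin image of its class in the stalk $\calL_P$, and the point $[z_K,1]\in Y$ identifies $\calL_P/\varpi$ with $\Lb$. Up to a unit, the class of the divisor is $\sqrt{-D_K}$, viewed as a trace zero matrix, that is, as a binary quadratic form. So the class of the cycle is the $(k/2-1)$-th power $\bv_0$ of this form. It is non-zero modulo $\varpi$ and spans the line of $L$ fixed by $\calO_{K,l}^\times$.

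With $\mathrm{Cl}_K=K^\times\backslash\widehat{K}^\times/\widehat{\calO}_K^\times$, define the theta element of $\varphi\in S(A)$ by
\[
\Theta(\varphi)=\sum_{a\in\mathrm{Cl}_K}(\varphi(a),\bv_0)\in A .
\]
Up to a unit, this is the value at the trivial character of the theta element of conductor one in \cite{CH1}.

\begin{proposition}\label{prop:reciprocity}
For every admissible prime $p$ we have $\loc_p\kappa_1\doteq\Theta(\phi_p)$.
\end{proposition}

\begin{proof}
Gysin maps commute with the trace from $Y$ to $X$, and the Abel--Jacobi map of the curve $Y$ is the Kummer map up to sign. Over the ring class field of conductor $l$, the Abel--Jacobi image of the Heegner cycle modulo $\varpi$ is therefore a unit multiple of $\delta(y_1,\bv_0)$. By Shimura's reciprocity law, (K1) and (K2), the restriction of $\kappa_1$ to this field is a unit multiple of $\sum_{a\in\mathrm{Cl}_K}\delta(y_a,\bv_0)$. Here we choose representatives with $a_p=1$. The prime $p\calO_K$ splits completely in this field, so the claim follows from \eqref{eq:phi}.
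\end{proof}

\subsection{Special value formulas}\label{sec:values}
In this subsection $h$ is a newform of weight $k$ on $\Gamma_0(N_h)$, with $l\nmid N_h$. We assume that its residual representation is $\rb$ or the twist of $\rb$ by the quadratic character $\chi_K$ of $K$. Let $\|h\|^2$ be its Petersson norm on $\Gamma_0(N_h)$. Its canonical periods $\Omega_h^\pm$ are defined by writing the class of $h(z)(X+zY)^{k-2}dz$ as $\Omega_h^+\gamma^++\Omega_h^-\gamma^-$, where $\gamma^\pm$ generate the $h$-eigenlines in the $\pm$-parts of $\lambda$-integral parabolic cohomology.

The first formula is Waldspurger's, in the explicit form of \cite{CH1}, \cite{Hung} and \cite[Theorem 1.8]{CST}. The constants there are units because $l>k$ and $l\nmid 6D_K$.

\begin{theorem}\label{thm:wald}
Suppose that $N_h=N_h^+pN^-$ with $N_h^+\mid N^+$. Let $\varphi^0$ be the Jacquet--Langlands transfer of $h$ to $B$, of Eichler level $N_h^+$. Then, with the pairing taken at that level,
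\[
\frac{\Theta(\varphi^0)^2}{\langle\varphi^0,\varphi^0\rangle}\doteq\frac{L(h/K,k/2)}{\pi^k\|h\|^2}.
\]
\end{theorem}

The second formula is the rank zero case of the Bloch--Kato conjecture. We need only one inequality.

\begin{theorem}\label{thm:rankzero}
Suppose that $h$ is ordinary at $\lambda$, and that $\rb$ is ramified at a prime $q\parallel N_h$. If $\Sel(\QQ,\rmA_h)=0$, then $L(h,k/2)\neq0$ and
\[
\val\Bigl(\frac{L(h,k/2)}{\pi^{k/2}\Omega_h^{\pm}}\Bigr)\leq\sum_{r\neq l}t_r(h),\qquad\pm=(-1)^{k/2-1}.
\]
\end{theorem}

This is the central specialization of the cyclotomic main conjecture of Kato \cite{Kato} and Skinner--Urban \cite{SU}. The latter assume $k\equiv2\bmod(l-1)$. On the removal of this assumption, see \cite[Introduction]{CH1} and \cite[Theorem 1.6 and \S4.8]{FW}. The integral main conjecture for every even weight is \cite[Theorem A]{Xu}, whose image hypothesis is satisfied by a generator of tame inertia at $q$. The descent is the usual one (\cite[\S4]{Greenberg}, \cite[Proposition 14.21]{Kato}). Namely, let $u=1-l^{k/2-1}/\alpha_l$, with $\alpha_l$ the unit root. The central value of the $l$-adic $L$-function is $u^2$ times the displayed ratio, up to a unit. By the main conjecture, its valuation is at most the length of the Galois invariants of the Selmer group over the cyclotomic $\ZZ_l$-extension. By the control theorem, this length is at most $2\val(u)+\sum_rt_r(h)$.

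For the third formula, let $\Sigma$ be a finite set of primes that contains the divisors of $N_h$ but not $l$. Put $W_h=\ad\rmT_h\otimes E/\calO$. Let $\rmH^1_\Sigma(\QQ,W_h)$ be the group of classes that satisfy the Bloch--Kato condition $\rmH^1_f$ outside $\Sigma$. For $q\in\Sigma$, let $\alpha,\beta$ be the eigenvalues of a Frobenius element on $\rmV_h$, and put
\[
\calE_q(h)=\begin{cases}(1-q^{-1})(1-\alpha^{-2})(1-\beta^{-2})&q\nmid N_h,\\ 1-q^{-2}&q\parallel N_h,\\ 1&q^2\mid N_h.\end{cases}
\]
The Rankin--Selberg method gives $\|h\|^2\prod_{q\in\Sigma}\calE_q(h)\doteq\pi^{-k-1}L^\Sigma(\ad h,1)$.

\begin{theorem}[Diamond--Flach--Guo]\label{thm:dfg}
The group $\rmH^1_\Sigma(\QQ,W_h)$ is finite, and
\[
\leng\rmH^1_\Sigma(\QQ,W_h)=\val\Bigl(\frac{\|h\|^2\prod_{q\in\Sigma}\calE_q(h)}{\Omega_h^+\Omega_h^-}\Bigr).
\]
It maps onto $\bigoplus_{q\in\Sigma}\rmH^1(\QQ_q,W_h)/\rmH^1_f(\QQ_q,W_h)$.
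\end{theorem}

The formula is \cite[Theorem 0.2]{DFG}, with the congruence ideal evaluated as in \cite[Proposition 1.4]{DFG}. Their hypotheses follow from $\CR$(1) and (2). The surjectivity is Poitou--Tate duality: the group $\rmH^1_f(\QQ,\ad\rmT_h(1))$ is finite by \cite[\S2]{DFG} and torsion-free by $\CR$(2), so it is zero.

\begin{corollary}\label{cor:overK}
Let $h$ be as in Theorem \ref{thm:rankzero}, with $N_h$ prime to $D_K$. If $\Sel(K,\rmA_h)=0$, then $L(h/K,k/2)\neq0$ and
\[
\val\Bigl(\frac{L(h/K,k/2)}{\pi^{k}\Omega_h^+\Omega_h^-}\Bigr)\leq\sum_{w\nmid l}t_w(h),
\]
where $w$ runs over the finite places of $K$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:rankzero} to $h$ and to $h'=h\otimes\chi_K$, and use Shapiro's lemma. It remains to see that $\Omega_{h'}^\pm\doteq\Omega_h^\mp$. Twisting by $\chi_K$ preserves $\lambda$-integral cohomology, exchanges the signs, and sends the class of $h$ to that of $h'$ times a Gauss sum, which is a unit. So both ratios $\Omega_{h'}^\pm/\Omega_h^\mp$ are integral. Their product is a unit by Theorem \ref{thm:dfg}, since $h$ and $h'$ have the same adjoint representation.
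\end{proof}

\section{Converse to the Gross--Zagier--Kolyvagin theorem}

\subsection{Selmer groups of modular forms}
Let $D$ be $N^-$ or $pN^-$, with $p$ admissible. For $q\mid D$, either $\rb$ is ramified at $q$ or $q\not\equiv\pm1\bmod l$. Hence $\rb$ determines $\epsilon_q$, and there is a unique line $\Tb^+\subset\Tb$ on which $G_{\QQ_q}$ acts by $\epsilon_q\chi$. For $w\mid q$, let $\rmH^1_{\ord}(K_w,\Tb)$ be the image of $\rmH^1(K_w,\Tb^+)$.

For a newform $h$ with residual representation $\rb$, let $\calK_w(h)\subset\rmH^1(K_w,\Tb)$ be the image of $\rmH^1_f(K_w,\rmT_h)$. It is also the preimage of $\rmH^1_f(K_w,\rmA_h)$, and it is its own annihilator under local duality. The conditions $\calK_w(h)$ cut out $\Sel(K,\rmA_h)[\varpi]$. We define $\Sel_{\calF(D)}(K,\Tb)$ by the local conditions
\begin{equation}\label{eq:selmer}
\rmH^1_{\calF(D)}(K_w,\Tb)=\begin{cases}\rmH^1_{\ord}(K_w,\Tb)&w\mid D,\\ \calK_w(f)&w\mid l,\\ \text{the preimage of }\rmH^1_{\ur}(K_w,\rmA_f)&\text{otherwise.}\end{cases}
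\end{equation}

\begin{lemma}\label{lem:local}
Let $h$ have weight $k$, level prime to $l$ and residual representation $\rb$.
\begin{enumerate}
\item If $w\mid l$, then $\calK_w(h)=\calK_w(f)$.
\item If $w\nmid l$ and $t_w(h)=0$, then $\calK_w(h)=\rmH^1_{\ur}(K_w,\Tb)$.
\item If $q\parallel N_h$, the quotient of $\rmA_h^{I_q}$ by its divisible part is $\calO/\varpi^n$ with Frobenius acting by $\epsilon_q(h)$. Here $n$ is the largest integer such that $\rmT_h/\varpi^n$ is unramified at $q$.
\item If moreover $w\mid q\mid D$, then $t_w(h)=n$ and $\calK_w(h)=\rmH^1_{\ord}(K_w,\Tb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Fontaine--Laffaille theory, as $k<l-1$ and $K_w/\QQ_l$ is unramified. In (2), the unramified classes die in $\rmH^1(K_w,\rmA_h)$, so they lie in $\calK_w(h)$, and both spaces are self-dual. For (3), a generator of tame inertia acts by $\left(\begin{smallmatrix}1&\varpi^n\\0&1\end{smallmatrix}\right)$ in a suitable basis. In (4), the character $\epsilon_q(h)$ is trivial over $K_w$, which gives $t_w(h)$. Over $K_w$, the lattice $\rmT_h$ is a ramified extension of $\calO$ by $\calO(1)$, so $\rmH^1(K_w,\calO)\to\rmH^2(K_w,\calO(1))$ is injective. Thus $\rmH^1(K_w,\rmT_h)$ is the image of $\rmH^1(K_w,\calO(1))$, and the latter maps onto $\rmH^1(K_w,\Tb^+)$.
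\end{proof}

\begin{lemma}\label{lem:tam}
If $\Sel_{\calF(N^-)}(K,\Tb)$ has dimension one, then $t_w(f)=0$ for all $w\mid N^+$. Moreover $\calF(N^-)$ is self-dual, and its Selmer group contains $\kappa_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}, the condition \eqref{eq:selmer} equals $\calK_w(f)$ for $w\nmid N^+$. For $w\mid N^+$ it contains $\calK_w(f)$, strictly if and only if $t_w(f)>0$. Such places come in conjugate pairs. If there were one, the Greenberg--Wiles formula would give dimension at least two. So all the local conditions are the $\calK_w(f)$. The Abel--Jacobi image of the Heegner cycle lies in $\rmH^1_f$ at $l$ by \cite[Theorem 3.1]{Nek2}, and there is no condition on $\rmH^1(K_w,\rmT_f)$ at the other places.
\end{proof}

\begin{remark}\label{rem:conditions}
In \cite{Wang} the conditions are printed as $\rmH^1_{\ur}(K_w,\Tb)$ for $w\mid N^+$, and as the ordinary condition on $\Tb$ for $w\mid l$. The first agrees with \eqref{eq:selmer} if $t_w(f)=0$. The second agrees with \eqref{eq:selmer} if $k>2$ or $a_l(f)^2\not\equiv1\bmod\varpi$, because the ordinary quotient of $\Tb$ then has no invariants over $K_w$. In the remaining cases the printed conditions cannot be used. To see this, let $C$ be the curve $y^2+y=x^3-x$ of conductor $37$ and let $K=\QQ(\sqrt{-7})$. The Heegner point is $\pm(0,0)$, so by Kolyvagin's theorem it generates the $l$-Selmer group of $C/K$ for $l=11$ and $l=53$.

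Take $l=11$, and a prime $q\not\equiv\pm1\bmod l$, split in $K$, with $a_q(C)\equiv q+1\bmod l$. Ribet's level raising theorem gives a congruent newform $f$ of level $37q$ with $a_q(f)=1$. It satisfies $\CR$, and its printed Selmer group is that of $C$, of dimension one. By multiplicity one for $J_0(37q)$ \cite[Theorem 5.2]{Ribet}, the projection to $\Tb$ factors through the difference of the two degeneracy maps. Both maps send the Heegner divisor to the Heegner divisor, so $\kappa_1=0$.

Now take $l=53$, which splits in $K$, and let $f$ be the newform of $C$. The group $C(\FF_{53})$ has order $53$ and is generated by $(0,0)$. So $\kappa_1$ has non-zero image in the cohomology of the ordinary quotient, and it does not belong to the printed Selmer group. That group still has dimension one: by Poitou--Tate duality, changing the condition at $l$ lowers the Selmer rank of $C/\QQ$ from one to zero and raises that of its twist from zero to one.
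\end{remark}

\subsection{Indivisibility of the theta element}
We now prove Theorem \ref{thm:theta}. Let $M=S(\calO)_{\frakm}$, which we may assume to be non-zero. Let $\TT\subset\mathrm{End}(M)$ be the local $\calO$-algebra generated by the $T_q$ with $q\nmid pNl$. Let $\tau$ be the Atkin--Lehner involution at $N^+$, and put $[\varphi,\varphi']=\langle\varphi,\tau\varphi'\rangle$. All $T_q$ and $U_q$ are self-adjoint for this pairing, so it is perfect on $M$. Let $\theta\in M$ be the element with $[\theta,\varphi]=\Theta(\varphi)$ for all $\varphi\in M$. We shall show that $M=\TT\theta$.

Let $Q$ be the set of primes $q\mid N^+$ at which $\rb$ is unramified. It is empty in the setting of \cite{Zhang}, and then Lemma \ref{lem:old} below is trivial. Each $q\in Q$ is of one of two types:
\begin{enumerate}
\item[(a)] $q\parallel N$, $q\not\equiv1\bmod l$ and $\epsilon_q=-1$;
\item[(b)] $q^2\parallel N$, and $1$ is not an eigenvalue of Frobenius on $\Tb$.
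\end{enumerate}
Indeed $\rmV_f$ is tame at $q$, so $q^3\nmid N$. If $q\parallel N$, we use $\CR$(4), Lemma \ref{lem:local}(3) and $t_q(f)=0$. If $q^2\parallel N$, then $\rmA_f^{I_q}$ is finite and contains $\Tb$, so $t_q(f)=0$ gives (b).

By the Jacquet--Langlands correspondence, $M\otimes E$ is a sum of eigenspaces attached to newforms $g$ with residual representation $\rb$ and level $N_g=N_g^+pN^-$, where $N_g^+\mid N^+$. By $\CR$(5), only primes in $Q$ divide $N^+/N_g^+$. On the old space at such a prime, exactly one eigenvalue of $U_q$, counted with multiplicity, is congruent to that of $f$. In type (a) this holds because $q\not\equiv1$, and in type (b) it is the simple eigenvalue $0$. So each $g$ that occurs contributes a line. Hence $\TT$ is reduced and has the same rank as $M$.

Fix one such $g$, with eigenvector $\varphi\in M$ and new vector $\varphi^0$. Let $\wp$ be the kernel of the character $\lambda_g\colon\TT\to\calO$, let $\Sigma$ be the set of primes dividing $pN$, and put $W=W_g$. For $q\in\Sigma$, let $\alpha,\beta$ be the eigenvalues of Frobenius on $\rmV_g$. We order them so that $\beta=\epsilon_q(g)$ if $q\parallel N_g$, and $\beta\equiv-1$ in type (a). Put
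\[
d_q=\val(1-\alpha^{-2})\ \text{ if }q\parallel pN,\qquad d_q=0\ \text{ if }q^2\mid N.
\]
For $w\mid q\mid pN^-$, put $n_q=t_w(g)$.

\begin{lemma}\label{lem:Lvalue}
We have $L(g/K,k/2)\neq0$ and $\val\bigl(L(g/K,k/2)/\pi^k\Omega_g^+\Omega_g^-\bigr)\leq\sum_{q\mid pN^-}n_q$.
\end{lemma}

\begin{proof}
We claim that $t_w(g)=0$ for $w\mid q\mid N^+$. If $q\notin Q$, then $g$ and $\rb$ have the same conductor at $q$, so $\rmA_g^{I_q}$ is divisible and the claim follows. In type (a), either $g$ is unramified at $q$, or $\epsilon_q(g)=-1$ and Lemma \ref{lem:local}(3) applies. In type (b), $\mathrm{Frob}_q-1$ is injective on $\rmA_g^{I_q}$, hence bijective. Lemma \ref{lem:local} now gives $\Sel(K,\rmA_g)[\varpi]=\Sel_{\calF(pN^-)}(K,\Tb)=0$. The form $g$ is ordinary because $\rb$ is reducible at $l$ and $k<l$ \cite[Theorem 2.6]{Edix}. So Corollary \ref{cor:overK} applies.
\end{proof}

\begin{lemma}\label{lem:old}
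For a suitable scaling of $\varphi$ we have $\Theta(\varphi)\doteq\Theta(\varphi^0)$ and
\[
\val\bigl([\varphi,\varphi]/\langle\varphi^0,\varphi^0\rangle\bigr)=\sum_{q\in\Sigma}\bigl(\val(\calE_q(g))-d_q\bigr).
\]
\end{lemma}

\begin{proof}
A prime $q\nmid N^+/N_g^+$ contributes $0$ to the sum, by the definitions. Let $q\mid N^+/N_g^+$. Identify $R_q$ with the standard Eichler order in such a way that $K_q$ is diagonal, and let $V$ be right translation by $\diag(1,q)\in K_q^\times$. Then $\Theta\circ V=\Theta$ and $U_qV=q$. So $\varphi$ is obtained from $\varphi^0$ by applying, for each such $q$, the operator in the middle column below.
\[
\begin{array}{l|l|l}
\text{case}&\text{operator}&\text{factor}\\ \hline
q\parallel N,\ q\nmid N_g&1-\beta^{-1}V&(\beta-\alpha)(1-\beta^{-2})\\
q^2\parallel N,\ q\parallel N_g&1-\alpha^{-1}V&1-q^{-2}\\
q^2\parallel N,\ q\nmid N_g&(1-\alpha^{-1}V)(1-\beta^{-1}V)&(q-1)(1-\alpha^{-2})(1-\beta^{-2})
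\end{array}
\]
By (a) and (b), each operator takes a unit value at $V=1$. This proves the first claim. The involution $\tau$ reverses the basis $\varphi^0,V\varphi^0,\dots$ of the old space up to sign, and the adjoint of $V$ from one level to the next is $T_q$ or $U_q$. Expanding $[\varphi,\varphi]$, as in \cite[\S4.4]{DDT}, shows that $q$ contributes the factor in the last column, up to sign. In the first row $\beta-\alpha$ and $q-1$ are units. So in every row the factor has valuation $\val(\calE_q(g))-d_q$.
\end{proof}

\begin{lemma}\label{lem:tangent}
We have $\leng\wp/\wp^2\leq\leng\rmH^1_\Sigma(\QQ,W)-\sum_{q\in\Sigma}d_q-\sum_{q\mid pN^-}n_q$.
\end{lemma}

\begin{proof}
By \cite{Carayol} there is a representation $\rho_\TT\colon G_\QQ\to\GL_2(\TT)$ with determinant $\chi$ whose traces generate $\TT$. It is unramified outside $pNl$ and Fontaine--Laffaille at $l$. Pushing it forward to first order deformations of $\rmT_g$ gives the usual injection $\Hom(\wp/\wp^2,E/\calO)\hookrightarrow\rmH^1_\Sigma(\QQ,W)$, see \cite[\S\S2--3]{DFG}. For each $q\parallel pN$ we shall find a finite quotient of $\rmH^1(\QQ_q,W)$ in which these classes die, of length at least $d_q$ if $q\mid N^+$ and at least $d_q+n_q$ if $q\mid pN^-$. Since $\rmH^1_f(\QQ_q,W)$ is the divisible part of $\rmH^1(\QQ_q,W)$, the surjectivity in Theorem \ref{thm:dfg} then finishes the proof.

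The group $G_{\QQ_q}$ stabilizes a direct summand of rank one in $\TT^2$. If $\rb$ is ramified at $q$, take the image of $\gamma-1$, where $\gamma$ generates tame inertia. Otherwise $q\not\equiv1\bmod l$, and we take the eigenspace of a Frobenius element whose eigenvalue lifts $\epsilon_qq$. In both cases stability can be checked on each newform, because $\TT$ is reduced. Let $W^+\subset W^0\subset W$ be the corresponding submodules of nilpotent and of triangular matrices.

Suppose that $q\mid N^+$. Our classes come from $W^0$, so they die in $\rmH^1(\QQ_q,W/W^0)$. By local duality this group has length $\val(\alpha^2-1)=d_q$. It is a quotient of $\rmH^1(\QQ_q,W)$ provided that $\rmH^2(\QQ_q,W^0)=0$. The Tate dual of $W^0$ is a lattice of rank two on which Frobenius has eigenvalues $q$ and $\beta^2$, and it has no invariants. Indeed, if $q\nmid N_g$ then $\beta^2\neq1$ by the Ramanujan bound, and if $q\parallel N_g$ then it is a non-split extension of $\calO$ by $\calO(1)$.

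Suppose that $q\mid pN^-$. The diagonal characters of $\rho_\TT$ are then the constants $\epsilon_q\chi$ and $\epsilon_q$. So our classes come from $\rmH^1(\QQ_q,W^+)=\QQ_q^\times\otimes E/\calO$, which is divisible, and they die in $\rmH^1/\rmH^1_f$. By local duality this quotient has the same length as $\rmH^0(\QQ_q,W(1))$. If $\rb$ is ramified at $q$, then $n_q=0$, and $\rmH^0(\QQ_q,W^+(1))$ has length $d_q$. Otherwise $q\not\equiv\pm1\bmod l$, so $d_q=0$ and $\rmT_g/\varpi^{n_q}$ is the direct sum of the characters $\epsilon_q\chi$ and $\epsilon_q$. Then $W(1)$ contains a trivial module $\calO/\varpi^{n_q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
We use in turn Theorem \ref{thm:wald} with Lemma \ref{lem:old}, then Lemma \ref{lem:Lvalue} with Theorem \ref{thm:dfg}, and then Lemma \ref{lem:tangent}. They give
\begin{align*}
\val\Bigl(\frac{\Theta(\varphi)^2}{[\varphi,\varphi]}\Bigr)
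&=\val\Bigl(\frac{L(g/K,k/2)}{\pi^k\Omega_g^+\Omega_g^-}\Bigr)-\val\Bigl(\frac{\|g\|^2\prod_{q\in\Sigma}\calE_q(g)}{\Omega_g^+\Omega_g^-}\Bigr)+\sum_{q\in\Sigma}d_q\\
&\leq\sum_{q\mid pN^-}n_q-\leng\rmH^1_\Sigma(\QQ,W)+\sum_{q\in\Sigma}d_q\ \leq\ -\leng\wp/\wp^2 .
\end{align*}
Let $t$ generate the annihilator of $\wp$ in $\TT$, a saturated $\calO$-submodule of rank one. The criterion of Wiles and Lenstra \cite[\S5.2 and Theorem 5.3]{DDT} says that $\val(\lambda_g(t))\leq\leng\wp/\wp^2$, with equality if and only if $\TT$ is a complete intersection. On $M\otimes E$, the element $t$ acts as $\lambda_g(t)$ times the orthogonal projection onto $\varphi$. Hence $[t\theta,\theta]=\lambda_g(t)\Theta(\varphi)^2/[\varphi,\varphi]$. The left side lies in $\calO$, so
\[
0\leq\val([t\theta,\theta])\leq\val(\lambda_g(t))-\leng\wp/\wp^2\leq0 .
\]
Thus $\TT$ is a complete intersection and $t\theta\notin\varpi M$.

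It follows that $\TT/\varpi$ is Gorenstein. Its socle is a line, spanned by $t$ because $t$ is non-zero in $\TT/\varpi$ and is killed by $\wp$. The map $\TT/\varpi\to M/\varpi M$ given by $s\mapsto s\theta$ does not kill the socle, so it is injective. Both sides have the same dimension, and therefore $M=\TT\theta$.

Finally, let $\phi\in S(\FF)[\frakm]\subset M/\varpi M$ satisfy $\Theta(\phi)=0$. For all $s\in\TT$ we have $[s\theta,\phi]=[\theta,s\phi]=\lambda_g(s)\Theta(\phi)=0$. Since the pairing is perfect, $\phi=0$.
\end{proof}

\subsection{The proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c$ generate $\Sel_{\calF(N^-)}(K,\Tb)$. It is an eigenvector of $\Gal(K/\QQ)$. By Lemma \ref{lem:tam}, the Tamagawa numbers at $N^+$ are prime to $\varpi$, the local conditions are self-dual, and $\kappa_1$ is a multiple of $c$. By Theorem \ref{thm:raising}, there is an admissible prime $p$ with $\loc_pc\neq0$ and $\phi_p\neq0$.

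Let $c_1\in\Sel_{\calF(pN^-)}(K,\Tb)$. The local pairings of $c$ and $c_1$ vanish away from $p$, hence also at $p$ by global reciprocity. Over $K_p$ we have $\Tb\cong\FF\oplus\FF(1)$, and the lines $\rmH^1_{\ur}(K_p,\Tb)$ and $\rmH^1_{\ord}(K_p,\Tb)$ pair perfectly. So $\loc_pc_1=0$. Then $c_1$ is a multiple of $c$ which vanishes at $p$, that is, $c_1=0$.

Thus $\Sel_{\calF(pN^-)}(K,\Tb)=0$, and Theorem \ref{thm:theta} gives $\Theta(\phi_p)\neq0$. By Proposition \ref{prop:reciprocity}, $\loc_p\kappa_1\neq0$. Hence $\kappa_1\neq0$.
\end{proof}

\end{document}
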